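# Super-Ricci flows without regularity assumptions on the measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopfer and Sturm characterized super-Ricci flows of compact, finite-dimensional RCD spaces by entropy, transport, gradient and Bochner inequalities. They assumed that the measures have bounded logarithmic densities that are Lipschitz in space and time. We prove the equivalence without compactness, assuming of the family of measures only that it is measurable in time. Infinite-dimensional slices are allowed under a comparability condition on the entropies, which a new measure rigidity theorem makes automatic in finite dimension. With no further hypothesis, we also obtain the pointwise Bochner inequality, the $L^1$ gradient estimate and $W_\infty$ contraction.

## 1. Introduction

### 1.1 Previous results

Let $(X,d_t,m_t)_{t\in I}$, $I=(0,T)$, be a time-dependent metric measure space. Sturm [St] defined super-$N$-Ricci flows by dynamic convexity of the entropy. Kopfer and Sturm [KS18, Theorems 1.7 and 1.9] proved that this is equivalent to a transport estimate, a gradient estimate and a Bochner inequality along heat flows. They assume that $X$ is compact, that the slices are $\mathrm{RCD}(K,N')$ with $N'<\infty$, and that
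$$|\log (d_t(x,y)/d_s(x,y))|\le L|t-s|,\tag{L}$$
$$m_t=e^{-g_t}m_\diamond\quad\text{with $g$ bounded and Lipschitz in }(t,x).\tag{R}$$

Kopfer [Ko] obtained a pointwise Bochner inequality, the $L^1$ gradient estimate and $W_\infty$ contraction, assuming in addition that $t\mapsto\Gamma_t(u)$ is $C^1$. The paper [KS21] works with $\mathrm{RCD}(K,\infty)$ slices, but keeps (R) and needs extra time regularity for these refinements. Erbar, Li and Schultz [ELS] use the heat flow of [KS18] under its regularity assumptions.

On time-dependent manifolds, [CGHS] constructs the heat flow under weaker hypotheses. Lakzian [La] proves product formulas for smooth flows and uses them as a formal definition on singular spaces. For one fixed metric, Kell [Ke], following Cavalletti and Mondino [CM], showed that any two $\mathrm{RCD}(K,N)$ measures are mutually absolutely continuous.

### 1.2 New results

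Our **standing assumptions** are the following.

- The $d_t$ are complete separable length metrics satisfying (L).
- The $m_t$ have full support and are finite on bounded sets, and $t\mapsto m_t(A)$ is Borel for every Borel set $A$.
- Every slice is $\mathrm{RCD}(-\kappa,\infty)$, where $\kappa\ge0$.

Fix $o\in X$ and put $d=d_{T/2}$, $\psi=1+d(o,\cdot)^2$ and $M(\mu)=\int\psi\,d\mu$. Let $\mathcal P$ be the set of probability measures with $M<\infty$. It carries the quadratic Wasserstein distances $W_t$, and we write $W=W_{T/2}$. Put $S_t=\mathrm{Ent}(\cdot|m_t)$.

We say that **(C)** holds if, after multiplying the $m_t$ by positive constants depending measurably on $t$, there are $m\in\mathcal P$ and $C>1$ such that
$$C^{-1}\mathrm{Ent}(\mu|m)-CM(\mu)\le S_t(\mu)\le C\big(\mathrm{Ent}(\mu|m)+M(\mu)\big)\qquad(t\in I,\ \mu\in\mathcal P).\tag{C}$$
We then write $F=\mathrm{Ent}(\cdot|m)+M$ and $\mathcal D=\{F<\infty\}$. Condition (R) implies (C): take $m\propto e^{-c\psi}m_\diamond$ with $c$ large.

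**Theorem A.** *If all slices are $\mathrm{RCD}(-\kappa,N')$ for some $N'<\infty$, then (C) holds.*

**Theorem B.** *Assume (C) and put $\lambda=2L+\kappa$. For $t_0\in I$ and $\mu\in\mathcal P$ there is a unique continuous curve $(\mu_s)_{0<s\le t_0}$ in $\mathcal P$ with $\mu_{t_0}=\mu$ such that*
$$\tfrac12e^{\lambda s}W_s^2(\mu_s,\sigma)-\tfrac12e^{\lambda t}W_t^2(\mu_t,\sigma)\le\int_s^te^{\lambda r}\big[S_r(\sigma)-S_r(\mu_r)\big]dr\tag{EVI}$$
*for all $\sigma\in\mathcal D$ and $s<t\le t_0$. The solution maps $\mu_s=\hat P_{t_0,s}\mu$ are dual to a propagator $P_{t,s}$ of Markov kernels preserving $C_b(X)$. It is a limit of products of the static heat semigroups. Under (R) it is the heat propagator of [KS18].*

We need some further notation.

- $|Du|_t(x)=\limsup_{y,z\to x}|u(y)-u(z)|/d_t(y,z)$ is the asymptotic Lipschitz constant, and $\Gamma_t(u)$ is the squared minimal weak upper gradient.
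- For a.e. $t$, the derivative $\dot\Gamma_t(u)=\partial_t\Gamma_t(u)$ exists for all $u\in\mathrm{Lip}_b$ (Lemma 4.2).
- $\mathrm{Test}_t=\{u\in \mathrm{Dom}(\Delta_t)\cap\mathrm{Lip}_b:\Delta_tu\in W^{1,2}\}$, and $\mathbf\Gamma_{2,t}$ is the measure-valued $\Gamma_2$ operator on $\mathrm{Test}_t$.
- $P^\alpha$ is the propagator of $(X,\alpha^{-1/2}d_t,m_t)$, which corresponds to $\partial_tu=\alpha\Delta_tu$.
- $b_t(\mu,\nu)=\limsup_{s\uparrow t}\frac{W_s^2(\mu,\nu)-W_t^2(\mu,\nu)}{2(t-s)}$. This is $-\frac12\partial_t^-W^2_{t-}$ in the notation of [KS18].

**Theorem C.** *Assume that the slices are $\mathrm{RCD}(-\kappa,N')$ with $N'<\infty$, or more generally that (C) holds. For $N\in[1,\infty]$ the following are equivalent.*

**(I$_N$)** *For a.e. $t$ and every $W_t$-geodesic $(\eta^a)_{a\in[0,1]}$ with endpoints in $\mathcal D$, the function $S(a)=S_t(\eta^a)$ satisfies*
$$S'(1-)-S'(0+)\ge b_t(\eta^0,\eta^1)+\tfrac1N(S(1)-S(0))^2 .$$

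**(II$_N$)** *For all $s<t$ and $\mu,\nu\in\mathcal P$,*
$$W_s^2(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le W_t^2(\mu,\nu)-\tfrac2N\int_s^t\big[S_r(\hat P_{t,r}\mu)-S_r(\hat P_{t,r}\nu)\big]^2dr .$$

**(III$_N$)** *If $N=\infty$: for all $s<t$ and $u\in\mathrm{Lip}_b$, we have $|DP_{t,s}u|_t^2\le P_{t,s}(|Du|_s^2)$ everywhere.*

*If $N<\infty$: there is a constant $C$ such that, for all such $s,t,u$, the function $U(\alpha,x)=P^\alpha_{t,s}u(x)$ satisfies*
$$|DU|^2(\alpha,x)\le\big(1+C|\alpha-1|(t-s)\big)P^\alpha_{t,s}(|Du|_s^2)(x)$$
*on $(\frac12,2)\times X$, equipped with the squared distance $d_t^2(x,y)+2N(t-s)(\sqrt\alpha-\sqrt\beta)^2$.*

**(IV$_N$)** *For a.e. $t$ and all $u\in\mathrm{Test}_t$,*
$$\mathbf\Gamma_{2,t}(u)\ge\big(\tfrac12\dot\Gamma_t(u)+\tfrac1N(\Delta_tu)^2\big)m_t .$$

*For $N=\infty$ they are also equivalent to each of the following.*

**(V)** *$|DP_{t,s}u|_t\le P_{t,s}|Du|_s$ everywhere, for all $s<t$ and $u\in\mathrm{Lip}_b$.*

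**(VI)** *$W_{p,s}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le W_{p,t}(\mu,\nu)$ for all $p\in[1,\infty]$, $s<t$ and $\mu,\nu\in\mathcal P$.*

Conditions (I$_N$) and (II$_N$) are those of [KS18]. Their dimensional gradient estimate and Bochner inequality involve $\Delta_rP_{r,s}u$, whose existence we do not claim in our generality, so we have reformulated these two conditions. For a smooth flow, (III$_N$) at $\alpha=1$ reads
$$|\nabla P_{t,s}u|^2+\tfrac{2}{N(t-s)}\Big(\int_s^tP_{t,r}\Delta_rP_{r,s}u\,dr\Big)^2\le P_{t,s}|\nabla u|^2 .$$

In the setting of [KS18] the kernels are absolutely continuous. There, (III$_\infty$) and (V) give the usual estimates for weak gradients, by approximation with (S2) below. So even in that setting, Theorem C removes the additional time regularity under which [Ko] and [KS21] prove self-improvement. We do keep (L), so changes of topology are not covered.

**Examples.** Theorem C covers the following super-Ricci flows, which in general violate (R).

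1. $X=[0,\infty)$ and $m_t=x^{a(t)}dx$, with $a:I\to[0,N-1]$ any Borel function.
2. The boundary of a convex polytope, with intrinsic metric and surface measure, deformed by a smooth family of linear isomorphisms $(A_t)_{t\in[0,T]}$ for which every $|A_tv|$ is nondecreasing. The densities jump across the edges.
3. The wandering Gaussians of [KS18], with bounded Borel coefficients.

For $\mathrm{RCD}(K,\infty)$ slices, (C) cannot simply be dropped. Take $X=\mathbb R$ and $m_t=e^{-x/|t-t_*|}dx$ for $t\ne t_*$, with $m_{t_*}=dx$. Then (I$_\infty$) holds. But away from $t_*$ the barycenter of a solution of (EVI) moves with speed $1/|t-t_*|$, so no solution reaches $t_*$.

## 2. Static tools

Constants $C,c>0$ may change from line to line. In (S1)–(S7), $(X,d,\mathfrak n)$ is one slice, with entropy $S$ and heat semigroup $H_h$, and $h$ ranges over a bounded interval. Facts (S1)–(S3) are from [AGS14, AGMR, AGS15, DS].

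**(S1)** Measures of finite entropy are joined by $W$-geodesics, and $S$ is continuous and $(-\kappa)$-convex along all of these. The map $H_h$ is $e^{\kappa h}$-Lipschitz on $\mathcal P$. The curve $h\mapsto H_h\mu$ is continuous, is locally Lipschitz for $h>0$, decreases $S$, and satisfies
$$\tfrac12\tfrac{d^+}{dh}W^2(H_h\mu,\sigma)\le S(\sigma)-S(H_h\mu)+\tfrac\kappa2W^2(H_h\mu,\sigma).$$

**(S2)** We have $H_h\delta_x\ll\mathfrak n$ and $\mathrm{Lip}(H_hg)\le Ch^{-1/2}\|g\|_\infty$. For $v\in\mathrm{Lip}_b$, everywhere on $X$,
$$|DH_hv|^2\le e^{2\kappa h}H_h\Gamma(v),\qquad ch|DH_hv|^2\le H_h(v^2)-(H_hv)^2\le ChH_h\Gamma(v).$$

**(S3)** If uniformly bounded, equi-Lipschitz functions $v_j$ converge pointwise to $v$, then $\int\Gamma(v)\,d\sigma\le\liminf\int\Gamma(v_j)\,d\sigma$ for every finite $\sigma\ll\mathfrak n$.

**(S4)** Let $(\sigma^a)_{a\in[0,1]}$ be a $V$-Lipschitz curve in $\mathcal P$ with $\sigma^a\ll\mathfrak n$, and let $\varphi\in\mathrm{Lip}_b([0,1]\times X)$. Then
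$$\Big|\int\varphi^1d\sigma^1-\int\varphi^0d\sigma^0-\iint\partial_a\varphi^a\,d\sigma^ada\Big|\le V\Big(\iint\Gamma(\varphi^a)\,d\sigma^ada\Big)^{1/2}.$$
Indeed, for fixed $v$, optimal couplings and Cauchy–Schwarz bound the slope of $a\mapsto\int v\,d\sigma^a$ by $V\||Dv|\|_{L^2(\sigma^a)}$. Differentiation along the diagonal [AGS08, Lemma 4.3.4] gives the inequality with $|D\varphi^a|^2$ in place of $\Gamma(\varphi^a)$. Apply it to $H_h\varphi^a$, use (S2), and let $h\to0$.

**(S5)** Let $p,q\in(1,\infty)$ be conjugate, and let $Q_a$ be the $p$-Hopf–Lax semigroup. For $\varphi\in\mathrm{Lip}_b$, the function $Q_a\varphi(x)$ is Lipschitz in $(a,x)$, and its right derivative in $a>0$ is everywhere at most $-|DQ_a\varphi|^q/q$ [AGS13]. Moreover,
$$W_p^p(\mu,\nu)/p=\sup_\varphi\Big(\int Q_1\varphi\,d\nu-\int\varphi\,d\mu\Big).$$

This gives Kuwada's duality [Ku10]. Suppose a Markov kernel $\mathsf k$ from a length space $Y$ to $X$ satisfies $|D\mathsf kv|^q\le A^q\,\mathsf k(|Dv|^q)$ for all $v\in\mathrm{Lip}_b$. Then $W_p(\mathsf k_y,\mathsf k_z)\le A\,d_Y(y,z)$. Indeed, along a curve $y(a)$ of speed $\ell$, the same differentiation lemma and Young's inequality give $\frac d{da}(\mathsf kQ_a\varphi)(y(a))\le(A\ell)^p/p$.

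**(S6)** [Sa] The space $\mathrm{Test}$ is an $H_h$-invariant algebra, dense in $W^{1,2}$. For $u\in\mathrm{Test}$ we have $\Gamma(u)\in W^{1,2}$. The functional
$$\mathbf\Gamma_2(u)(\rho)=-\int\big[\tfrac12\Gamma(\Gamma(u),\rho)+\rho\,\Gamma(u,\Delta u)\big]d\mathfrak n$$
is integration of the quasi-continuous representative of $\rho\in W^{1,2}\cap L^\infty$ against a measure with nonnegative singular part. The density $\gamma_2$ of its absolutely continuous part obeys the classical chain rule for polynomials in test functions.

**(S7)** (Plans representing gradients [Gi15, §3], [Pa].) Let $u\in W^{1,2}$, and let $\mu\in\mathcal P$ have bounded density and bounded support. There are $\nu^\varepsilon\in\mathcal P$ with uniformly bounded densities such that, as $\varepsilon\downarrow0$,
$$\limsup\frac{W^2(\mu,\nu^\varepsilon)}{\varepsilon^2}\le\int\Gamma(u)\,d\mu,\qquad\frac1\varepsilon\int w\,d(\nu^\varepsilon-\mu)\to\int\Gamma(w,u)\,d\mu\quad(w\in W^{1,2}).$$

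We also use the following consequence of the Dunford–Pettis theorem, on $X$ and on its products with intervals.

**(U)** Let probability measures $\sigma_j$ converge weakly to $\sigma$ and have bounded entropy relative to a probability measure $m$. If $g_j\to g$ boundedly and in $m$-measure, then $\int g_j\,d\sigma_j\to\int g\,d\sigma$.

## 3. Measure rigidity: proof of Theorem A

In this section we write $N$ for $N'$. We use three facts about $\mathrm{RCD}(K,N)$ spaces.

**(F1)** They satisfy the Bishop–Gromov inequality and, after normalization, form a compact class for pointed measured Gromov–Hausdorff convergence. Points with a Euclidean tangent cone are dense [MN]. By the splitting theorem [Gi13], a fully supported $\mathrm{RCD}(0,N)$ measure on Euclidean $\mathbb R^k$ is a multiple of Lebesgue measure $\mathcal L^k$, and $k\le N$.

**(F2)** Along a convergent sequence of spaces, a locally uniform limit of equi-Lipschitz harmonic functions is harmonic, and the products $\Gamma(\cdot,\cdot)$ converge strongly in $L^1_{loc}$. Conversely, an entire harmonic function on the limit is such a limit on any given ball, along a subsequence. See [AH, §4] and the gradient estimate in [Ji].

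**(F3)** If an $\mathrm{RCD}(0,N)$ space carries harmonic functions $v_1,\dots,v_k$ with $\Gamma(v_a,v_b)=\delta_{ab}$, then it splits as $\mathbb R^k\times Z$, with $v$ the projection [ABS, Lemma 1.21].

For two measures $m_1,m_2$, put $m_i^B=m_i|_B/m_i(B)$ and define the *overlap* $\mathrm{ov}(B)=(m_1^B\wedge m_2^B)(B)$. For $B'\subset B$,
$$\mathrm{ov}(B)\ge\mathrm{ov}(B')\,\min_i\,m_i(B')/m_i(B).\tag{3.1}$$

**Proposition 3.1.** *There are $\varepsilon,c>0$, depending only on $N$, with the following property. If $(X,d_i,m_i)$, $i=1,2$, are fully supported $\mathrm{RCD}(-1,N)$ spaces and $e^{-\varepsilon}d_1\le d_2\le e^\varepsilon d_1$, then $\mathrm{ov}(B)\ge c$ for every $d_1$-ball $B$ of radius at most $1$.*

*Proof.* Balls $B$ refer to $d_1$, and $\mathbb B$ denotes Euclidean balls. Call a sequence of such pairs, with base points $x_j$, *bad* if $\varepsilon_j\to0$ and $\mathrm{ov}(B_1(x_j))\to0$. Call it *$k$-flat* if the lower curvature bounds tend to $0$ and the pointed metric spaces converge to $(\mathbb R^k,0)$. By (3.1), doubling and a diagonal argument, we have:

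$(*)$ If a bad sequence converges to $(Y,y)$, and $\mathbb R^l$ is a tangent cone at some point of $B_{1/2}(y)$, then an $l$-flat bad sequence exists.

Suppose the proposition fails. Rescaling gives a bad sequence. Its spaces are eventually not single points, so by scaling up if necessary we may assume their diameters are at least $1/2$. By (F1) and $(*)$, there is a $k$-flat bad sequence with $1\le k\le N$. **Choose one with $k$ maximal.** We drop the index $j$, and normalize so that $m_i(B_1)=\mathcal L^k(\mathbb B_1)$. Both measures then converge to $\mathcal L^k$.

*Step 1: a common chart.* Choose maps $u:X\to\mathbb R^k$, with components $1$-Lipschitz for $d_1$, that converge locally uniformly to the identity. By (F2), there are equi-Lipschitz $\Delta_i$-harmonic maps $h^i:B_4\to\mathbb R^k$ that converge uniformly to the identity and satisfy $\int_{B_3}|\Gamma_i(h^i_a,h^i_b)-\delta_{ab}|\,dm_i\to0$.

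Let $\chi$ be a Lipschitz cutoff supported in $B_3$ and equal to $1$ on $B_2$. Harmonicity gives
$$\int\chi\,\Gamma_i(u_a-h^i_a)\,dm_i=\int\chi\,[\Gamma_i(u_a)-\Gamma_i(h^i_a)]\,dm_i+2\int(u_a-h^i_a)\Gamma_i(h_a^i,\chi)\,dm_i .$$
Since $\Gamma_i(u_a)\le e^{2\varepsilon_j}$, the left side tends to $0$. Hence $\int_{B_2}e_i\,dm_i\le\eta_j^2$ for some $\eta_j\downarrow0$, where
$$e_i=\sum_a\Gamma_i(u_a-h_a^i)+\sum_{a,b}|\Gamma_i(h_a^i,h_b^i)-\delta_{ab}| .$$
As in [BPS], let $G$ be the set of $x\in B_1$ such that the $m_1$-average of $e_1$ on $B_r(x)$ is at most $\eta_j$ for all $r\le1$. The maximal inequality gives $m_1(B_1\setminus G)\to0$.

*Step 2: the measures $\nu_i=u_\#(m_i|_{B_2})$ converge to $\mathcal L^k$ in total variation on $\mathbb B_1$.* This is Allard's strong constancy argument [Al]. Test $\Delta_ih^i_a=0$ with $\phi\circ u$, where $\phi\in C_c^\infty(\mathbb B_{3/2})$. This gives $\nabla\nu_i=\operatorname{div}\mathsf T$ in $\mathbb B_{3/2}$, where
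$$\mathsf T_{ab}=u_\#\big[(\delta_{ab}-\Gamma_i(u_b,h_a^i))\,m_i|_{B_2}\big]$$
tends to $0$ in total variation.

Take $\zeta\in C_c^\infty(\mathbb B_{3/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\mathbb B_1$, and put $\xi=\zeta(\nu_i-\mathcal L^k)$. Then $\nabla\xi=\operatorname{div}(\zeta\mathsf T)+g$, where the measures $g$ are bounded, have a common compact support, and tend weakly to $0$. Mollifying at a scale so small that $\|\xi\|_{TV}$ changes by $o(1)$, we may assume that all terms are smooth. Then
$$\xi=\Delta^{-1}\operatorname{div}\operatorname{div}(\zeta\mathsf T)+\Delta^{-1}\operatorname{div}g .$$
The first term tends to $0$ in measure, by the weak $(1,1)$ Calderón–Zygmund inequality. The second tends to $0$ in $L^1_{loc}$, because its kernel is locally integrable. Since $\xi\ge-1$ and $\int\xi\to0$, we get $\|\xi\|_1=\int\xi+2\int\xi^-\to0$.

*Step 3: stopping radii.* By Step 2 and the Euclidean maximal inequality, there is $A\subset\mathbb B_{1/2}$ with $\mathcal L^k(\mathbb B_{1/2}\setminus A)\to0$ such that
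$$\tfrac12\le\nu_i(\mathbb B_r(z))/\mathcal L^k(\mathbb B_r)\le2\qquad(z\in A,\ r\le\tfrac12,\ i=1,2).$$
For large $j$, the set $E=G\cap u^{-1}(A)$ lies in $B_{3/4}$ and satisfies $m_1(E)\ge c$. For $x\in E$ put
$$r_x=\sup\{d_1(x,y):y\in B_2,\ d_1(x,y)>2|u(x)-u(y)|\},$$
with $\sup\emptyset=0$. Then $\sup_Er_x\to0$. For small positive $r\ge r_x$,
$$u(B_r(x))\subset\mathbb B_{\sqrt k r}(u(x)),\qquad B_2\cap u^{-1}(\mathbb B_{r/2}(u(x)))\subset B_{2r}(x).$$
By doubling, for these $r$,
$$cr^k\le m_i(B_r(x))\le Cr^k\qquad(i=1,2).\tag{3.2}$$

On $E^0=\{x\in E:r_x=0\}$, (3.2) and the $5r$-covering lemma give $m_1\le Cm_2$. Thus $m_1(E^0)\le C\,\mathrm{ov}(B_1)\to0$. The covering lemma now gives disjoint balls $B^l=B_{r_{x_l}}(x_l)\subset B_1$, with $x_l\in E\setminus E^0$ and $\sum_lm_1(B^l)\ge c$. By (3.2),
$$\mathrm{ov}(B_1)\ge c\sum_lm_1(B^l)\,\mathrm{ov}(B^l).$$
So for each $j$ we can select one of these balls, $B_{r_j}(y_j)$, in such a way that the overlaps tend to $0$.

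*Step 4: the dimension increases.* Rescale by $1/r_j$ around $y_j$ and renormalize the measures. This is a bad sequence, and a subsequence converges to an $\mathrm{RCD}(0,N)$ space $Y$. Since $y_j\in G$, the maps $(h^1-h^1(y_j))/r_j$ and $(u-u(y_j))/r_j$ subconverge to the same map $v$. By (F2), $v$ is harmonic and $\Gamma(v_a,v_b)=\delta_{ab}$. By (F3), $Y=\mathbb R^k\times Z$ with $v$ the projection.

By the definition of $r_j$, there are distinct $y,y'\in Y$ with $d_Y(y,y')\ge2|v(y)-v(y')|$. Hence the geodesic space $Z$ is not a point, and every Euclidean tangent cone of $Y$ has dimension greater than $k$. By (F1) and $(*)$, this contradicts the maximality of $k$. ∎

*Proof of Theorem A.* Rescale so that $\kappa\le1$, and normalize each $m_t$ to give mass $1$ to the unit $d$-ball about $o$. Consider two times at distance at most $\varepsilon/L$, and call their measures $m_1,m_2$.

Take nested Borel partitions of $X$ into cubes, where each cube of generation $j\ge1$ lies between concentric balls of radii $c7^{-j}$ and $C7^{-j}\le1$ [KRS]. Proposition 3.1 and (3.1) give $\mathrm{ov}(Q)\ge2c_0>0$ for all cubes. Therefore, for Borel $E\subset Q$,
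$$m_1^Q(E)\le c_0\quad\Longrightarrow\quad m_2^Q(E)\le1-c_0 .$$

Put $w_Q=m_2(Q)/m_1(Q)$. The maximal subcubes $Q'\subset Q$ with $w_{Q'}>w_Q/c_0$ have total $m_1^Q$-measure at most $c_0$. Hence they have total $m_2^Q$-measure at most $1-c_0$. By doubling, they satisfy $w_{Q'}\le\Lambda w_Q$ for a constant $\Lambda\ge1/c_0$.

Iterating gives sets $E_j\subset Q$ with $m_2^Q(E_j)\le(1-c_0)^j$, such that every subcube meeting $Q\setminus E_j$ has $w_{Q'}\le\Lambda^jw_Q$. By outer regularity, $m_2\le\Lambda^jw_Qm_1$ on $Q\setminus E_j$. Thus $m_2=wm_1$ for a density $w$, and for some $\delta=\delta(N)>0$,
$$\int_Qw^\delta\,dm_2\le Cw_Q^\delta\,m_2(Q).$$

By Bishop–Gromov, volumes grow at most exponentially, and $|\log m_i(Q)|\le C(1+d(o,Q))$ for first-generation cubes. Summing over these cubes gives $\int(w\vee1)^\delta e^{-\psi}dm_2\le C$. Jensen's inequality then gives
$$\delta\int\log(w\vee1)\,d\mu\le\mathrm{Ent}(\mu|m_2)+M(\mu)+C,$$
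and so $\mathrm{Ent}(\mu|m_1)\le(1+1/\delta)\mathrm{Ent}(\mu|m_2)+CM(\mu)$.

Since $\sup_t\int e^{-\psi}dm_t<\infty$, there is $C_0$ with $F_t:=S_t+C_0M\ge M$. We have shown that $F_s\le CF_t$ when $L|s-t|\le\varepsilon$, hence for all $s,t$ by finite iteration. Taking $m\propto e^{-\psi}m_{T/2}$ gives (C). ∎

## 4. Dependence on time

From now on we assume (C). Testing (C) on normalized restrictions of $m$ and $m_t$ shows that these measures are equivalent. Write $m_t=e^{-f_t}m$ with $f$ jointly Borel. On $\mathcal D$ we have $S_t(\mu)=\mathrm{Ent}(\mu|m)+\int f_t\,d\mu$. Define a separable metric on $I$ by
$$\varrho(s,t)=|s-t|+\int1\wedge|f_s-f_t|\,dm .$$

**Lemma 4.1.** *Suppose $\varrho(t_j,t)\to0$. Then $S_{t_j}(\sigma)\to S_t(\sigma)$ for every $\sigma\in\mathcal D$. If $\mu_j\to\mu$ in $\mathcal P$, then $\liminf S_{t_j}(\mu_j)\ge S_t(\mu)$.*

*Proof.* By (C), $|\int f_r\,d\mu|\le CF(\mu)$. Applying this to normalized restrictions of $\sigma=\rho m$ gives
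$$\Big|\int_Af_r\,d\sigma\Big|\le C\Big(\int_A(\log\rho+\psi)\,d\sigma-\sigma(A)\log\sigma(A)\Big).$$
So $(f_r)_r$ is uniformly $\sigma$-integrable, and the first claim follows from Vitali's theorem.

With $C$ the constant in (C) and $p=C/(C-1)$, the lower bound in (C) reads $\mathrm{Ent}(\mu|m)+p\int(f_r+C\psi)\,d\mu\ge0$. By the Gibbs variational principle, $\int e^{-p(f_r+C\psi)}dm\le1$. Hence $e^{-C\psi}m_{t_j}\to e^{-C\psi}m_t$ in total variation. Now use $S_r+CM=\mathrm{Ent}(\cdot|e^{-C\psi}m_r)$ and the joint lower semicontinuity of relative entropy. ∎

**Lemma 4.2.** *For $v\in\mathrm{Lip}_b$ we have $\Gamma_s(v)\le e^{2L|t-s|}\Gamma_t(v)$ a.e. There is a set $I_0\subset I$ of full measure such that, for all $t\in I_0$ and all $v\in\mathrm{Lip}_b$, the derivative $\dot\Gamma_t(v)$ exists as a bounded limit in $m$-measure. It is a quadratic form, obeys the chain rule, and satisfies $|\dot\Gamma_t(v)|\le2L\Gamma_t(v)$.*

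*Proof.* Let $H^t$ be the semigroup of the slice $t$. By (S3) and (S2), for every finite $\sigma\ll m$,
$$\int\Gamma_s(v)\,d\sigma\le\liminf_{h\to0}\int|DH^t_hv|_s^2\,d\sigma\le e^{2L|t-s|}\int\Gamma_t(v)\,d\sigma .$$
Thus $t\mapsto\Gamma_t(v)\in L^2(m)$ is Lipschitz, hence a.e. differentiable. By polarization, the difference quotients $\mathsf Q=(\Gamma_s-\Gamma_t)/(s-t)$ satisfy
$$|\mathsf Q(v)-\mathsf Q(w)|\le(2L+O(|s-t|))\,\Gamma_s(v-w)^{1/2}\,\Gamma_s(v+w)^{1/2}.\tag{4.1}$$
By separability of $W^{1,2}$ and locality, there is a countable family $(v_j)\subset\mathrm{Lip}_b$ such that, for every $v\in\mathrm{Lip}_b$, we can make $\Gamma_{T/2}(v-v_j)$ arbitrarily small in $m$-measure. Let $I_0$ be the set of common differentiability times for the $v_j$, and apply (4.1). ∎

Call $t$ *regular* if $\frac1h\int_{t-h}^{t+h}\varrho(r,t)\,dr\to0$ as $h\downarrow0$. By Lebesgue's theorem for maps into separable metric spaces, a.e. $t$ is regular. At a regular time, Lemma 4.1 gives
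$$\frac1h\int_{t-h}^{t+h}|S_r(\sigma)-S_t(\sigma)|\,dr\to0\qquad\text{for all }\sigma\in\mathcal D.\tag{4.2}$$

Let $h_n\to0$, and let $\tau_n(r)$ be the largest point of the grid $\theta_n+h_n\mathbb Z$ not exceeding $r$. If $\theta_n$ is uniformly distributed in $[0,h_n]$, then $\tau_n(r)$ is uniformly distributed in $[r-h_n,r]$. So by Lebesgue's theorem we can choose the shifts, and a subsequence, such that for a.e. $r$
$$\varrho(\tau_n(r),r)\to0,\qquad\dot\Gamma_{\tau_n(r)}(v)\to\dot\Gamma_r(v)\ \text{ in measure for all }v\in\mathrm{Lip}_b.\tag{4.3}$$
The second property is arranged for the $v_j$ and extended by (4.1). We can also require all grid points in $I$ to lie in any prescribed set of full measure.

## 5. The heat flow: proof of Theorem B

Fix grids satisfying (4.3). Given $s<t$ and large $n$, let $s=r_0<\dots<r_k=t$ be the subdivision by grid points, and put $\tau_i=\tau_n(r_i)$. Define
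$$P^n_{t,s}=H^{\tau_{k-1}}_{r_k-r_{k-1}}\cdots H^{\tau_0}_{r_1-r_0},$$
and let $\hat P^n_{t,s}$ be its dual.

**A priori estimates.** Put $\omega_n(r)=e^{\kappa r+2L\tau_n(r)}$. Since $e^{2L\tau}W_\tau^2$ is nondecreasing in $\tau$, (S1) shows that trajectories of $\hat P^n$ satisfy
$$\tfrac12\omega_n(s)W^2_{\tau_n(s)}(\mu_s,\sigma)-\tfrac12\omega_n(t)W^2_{\tau_n(t)}(\mu_t,\sigma)\le\int_s^t\omega_n(r)\big[S_{\tau_n(r)}(\sigma)-S_{\tau_n(r)}(\mu_r)\big]dr.\tag{5.1}$$
Now use (C), the bound $M(\mu_r)\le2M(\sigma)+2W^2(\mu_r,\sigma)$, and Gronwall's lemma. For solutions of either (5.1) or (EVI) we obtain
$$W^2(\mu_s,\sigma)+\int_s^tF(\mu_r)\,dr\le C\big[W^2(\mu_t,\sigma)+(t-s)F(\sigma)\big].\tag{5.2}$$
Iterating (S1) and (S2), and writing the variance as a telescoping sum over the steps, also gives
$$W_s(\hat P^n_{t,s}\mu,\hat P^n_{t,s}\nu)\le e^{(L+\kappa)(t-s)+Ch_n}W_t(\mu,\nu),\tag{5.3}$$
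$$|DP^n_{t,s}v|_t^2\le e^{C(t-s+h_n)}P^n_{t,s}\Gamma_s(v),\tag{5.4}$$
$$c(t-s)|DP^n_{t,s}v|_t^2\le P^n_{t,s}(v^2)-(P^n_{t,s}v)^2\le C(t-s)P^n_{t,s}\Gamma_s(v).\tag{5.5}$$

**Uniqueness.** Let $\mu_r,\nu_r$ solve (EVI). By (5.2) they lie in $\mathcal D$ for a.e. $r$. Put $\mathsf D_r=\frac12e^{\lambda r}W_r^2$ and $y(r)=\mathsf D_r(\mu_r,\nu_r)$. On $[r-h,r]$, apply (EVI) to $\mu$ with $\sigma=\nu_r$, and to $\nu$ with $\sigma=\mu_{r-h}$. Adding gives, for a.e. $r$,
$$\begin{aligned}y(r-h)-y(r)\le{}&Ch\,\mathsf D_r(\mu_{r-h},\nu_r)\\&+\int_{r-h}^re^{\lambda q}\big[S_q(\nu_r)-S_q(\nu_q)+S_q(\mu_{r-h})-S_q(\mu_q)\big]dq.\end{aligned}$$
Divide by $h$, integrate over $r\in[s+h,t]$, and let $h\to0$. The entropy terms cancel in the limit by (4.2) and dominated convergence, since $|S_q|\le CF$ and (5.2) holds. Thus $y(s)\le y(t)+C\int_s^ty$, which proves uniqueness.

**Existence.** First let $\mu\in\mathcal D$ have bounded support, and put $\mu^n_r=\hat P^n_{t_0,r}\mu$. In this part constants may depend on $\mu$. By (5.2), $P^n\psi\le C\psi$. Applying (5.5) to truncations of $\psi$ then gives $\int\psi^2d\mu^n_r\le C$.

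Let $G(r)=\int_s^rF(\mu_q^n)\,dq$. Taking $\sigma=\mu^n_r$ in (5.2) gives $G(r)\le C(r-s)G'(r)$ a.e. So $G(r)(r-s)^{-\beta}$ is nondecreasing for some $\beta\in(0,1]$ independent of $n$ and $s$. Since $G(t_0)\le C(t_0-s)F(\mu)$, we obtain
$$\int_s^rF(\mu^n_q)\,dq\le C(r-s)^\beta .$$

Given $r$ and small $h$, we can therefore choose $r'\in[r,r+h]$ with $F(\mu^n_{r'})\le Ch^{\beta-1}$, taking $r'=t_0$ if $r+h>t_0$. By (5.2),
$$W^2(\mu_q^n,\mu^n_{r'})\le Ch^\beta\qquad(r-h\le q\le r).$$
Sets on which $F$ and the fourth moment are bounded are relatively compact in $\mathcal P$. Hence the curves $\mu^n$ are equicontinuous and pointwise relatively compact.

By (4.3), Lemma 4.1 and Fatou's lemma, (5.1) passes to (EVI) along every locally uniformly convergent subsequence. By uniqueness the whole sequence converges. By (5.3) and density, the convergence extends to every $\mu\in\mathcal P$, and the limit again satisfies (EVI).

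Put $P_{t,s}u(x)=\int u\,d\hat P_{t,s}\delta_x$. Then $P^n_{t,s}u\to P_{t,s}u$ pointwise for $u\in C_b$, and duality follows by dominated convergence. The propagator property follows from uniqueness. From (5.3),
$$W_s(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\le e^{(L+\kappa)(t-s)}W_t(\mu,\nu).\tag{5.6}$$
In particular, $P_{t,s}$ preserves $C_b$. By (5.2) and (5.3), we also have $\hat P^n_{t_n,s_n}\mu\to\hat P_{t,s}\mu$ whenever $s_n\to s$ and $t_n\to t$.

The next lemma replaces the energy estimates of [KS18].

**Lemma 5.1.** *Let $u\in\mathrm{Lip}_b$, $u^n_r=P^n_{r,s}u$ and $u_r=P_{r,s}u$. For a.e. $r>s$ and every sequence $r_n\to r$, we have $\int\Gamma_r(u^n_{r_n}-u_r)\,dm\to0$.*

*Proof.* All these functions are uniformly bounded and equi-Lipschitz, and $u^n_{r_n}\to u_r$ pointwise. The map $q\mapsto\Gamma_q(u_q)\in L^1(m)$ is measurable by (S3) and Pettis' theorem. Let $r$ be a Lebesgue point of this map. By (S3) and the parallelogram identity, it suffices to show that every subsequential limit $\ell$ of $\int\Gamma_r(u^n_{r_n})\,dm$ is at most $\int\Gamma_r(u_r)\,dm$.

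For $s<q<r$, (5.5) gives $\int\Gamma_r(P^n_{r_n,q}(u^n_q-u_q))\,dm\to0$. Hence (5.4) gives
$$\ell\le e^{C(r-q)}\liminf_n\int\Gamma_q(u_q)\,d\hat P^n_{r_n,q}m .$$
Average over $q\in(r-2h,r-h)$. By (5.2), the averages of $F(\hat P^n_{r_n,q}m)$ for large $n$, and those of $F(\hat P_{r,q}m)$, are bounded independently of $h$. Fatou's lemma and (U) give
$$\ell\le e^{Ch}\int_1^2\!\!\int\Gamma_{r-ah}(u_{r-ah})\,d\hat P_{r,r-ah}m\,da .$$
By (U) again, the right side tends to $\int\Gamma_r(u_r)\,dm$ as $h\to0$. ∎

**Consistency.** Assume (R). The solution in [KS18, Theorem 2.2] is the unique element of $L^2(W^{1,2})\cap H^1((W^{1,2})^*)$ with the given initial value and
$$\langle\partial_ru_r,v\rangle=-\int\big[\Gamma_r(u_r,v)+v\,\Gamma_r(u_r,g_r)\big]dm_\diamond .$$
Let $u,v$ be Lipschitz with bounded support. The functions $u^n_r$ solve this equation with the coefficients evaluated at $\tau_n(r)$. Testing with $u^n_r$ bounds them in $L^2(W^{1,2})$. Lemma 5.1 and the local weak convergence of the gradients of $g_{\tau_n(r)}$ let us pass to the limit. So the two propagators agree, and Theorem B is proved. ∎

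Everything above applies to $P^\alpha$, with the same grids and regular times, and with constants uniform for $\alpha\in[\frac12,2]$. Its approximants are products of the operators $H^{\tau_i}_{\alpha(r_{i+1}-r_i)}$.

## 6. Convexity and transport

**Lemma 6.1.** *Let $t$ be regular, $\mu,\sigma\in\mathcal D$, and $\mu_s=\hat P^\alpha_{t,s}\mu$. As $s\uparrow t$,*
$$\frac1{t-s}\int_s^t|S_r(\mu_r)-S_t(\mu)|\,dr\to0,$$
$$\limsup\frac{W_s^2(\mu_s,\sigma)-W_t^2(\mu,\sigma)}{2(t-s)}\le\alpha\big(S_t(\sigma)-S_t(\mu)\big)+CW_t^2(\mu,\sigma).$$

*Proof.* By scaling, take $\alpha=1$. The negative part of $S_r(\mu_r)-S_t(\mu)$ is bounded, and its averages tend to $0$ by Lemma 4.1 and regularity. By (EVI) with $\sigma=\mu$ and (4.2), the averages of $e^{\lambda r}(S_r(\mu_r)-S_t(\mu))$ have nonpositive upper limit. This proves the first claim. The second follows from the first, (4.2) and (EVI). ∎

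Following [DS] and [KS18], we use the inequality
$$W_s^2(\mu,\nu)\le\tfrac1aW_s^2(\mu,\xi)+\tfrac1{1-2a}W_s^2(\xi,\zeta)+\tfrac1aW_s^2(\zeta,\nu),\qquad0<a<\tfrac12.\tag{6.1}$$
It is an equality when $s=t$ and $(\mu,\xi,\zeta,\nu)=(\eta^0,\eta^a,\eta^{1-a},\eta^1)$ lie on a $W_t$-geodesic.

**(I$_N$) ⇒ (II$_N$).** Let $\mu_r,\nu_r$ be two dual heat flows, and put $z(r)=W_r^2(\mu_r,\nu_r)$. By (5.6), $e^{2(L+\kappa)r}z(r)$ is nondecreasing, so $z(t)-z(s)\ge\int_s^tz'$. It therefore suffices to bound $z'(t)$ from below for a.e. $t$. We may assume that $t$ is regular, that $\mu_t,\nu_t\in\mathcal D$, and that (I$_N$) holds at $t$.

Join $\mu_t$ to $\nu_t$ by a $W_t$-geodesic $\eta$. Apply (6.1) to $(\mu_s,\eta^a,\eta^{1-a},\nu_s)$ and use Lemma 6.1:
$$-\tfrac12z'(t)\le\frac{S(a)-S(0)}a+\frac{S(1-a)-S(1)}a+\frac{b_t(\eta^a,\eta^{1-a})}{1-2a}+O(a).$$
By semiconvexity, the first two terms sum to at most $S'(a+)-S'((1-a)-)+O(a)$. By (I$_N$) on $[a,1-a]$, the third is at most
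$$S'((1-a)-)-S'(a+)-\frac{(S(1-a)-S(a))^2}{N(1-2a)} .$$
Letting $a\to0$ gives $z'(t)\ge\frac2N(S_t(\mu_t)-S_t(\nu_t))^2$.

**(II$_N$) ⇒ (I$_N$).** Let $t$ be regular, and let $\eta$ be a $W_t$-geodesic in $\mathcal D$. Apply (6.1) to $(\eta^0,\hat P_{t,s}\eta^a,\hat P^\alpha_{t,s}\eta^{1-a},\eta^1)$. Lemma 6.1 gives
$$\begin{aligned}b_t(\eta^0,\eta^1)\le{}&\frac{S(0)-S(a)}a+\alpha\frac{S(1)-S(1-a)}a+O(a)\\&+\limsup_{s\uparrow t}\frac{W_s^2(\hat P_{t,s}\eta^a,\hat P^\alpha_{t,s}\eta^{1-a})-W_t^2(\eta^a,\eta^{1-a})}{2(t-s)(1-2a)}.\end{aligned}\tag{6.2}$$
Take $\alpha=1$. By (II$_N$), Lemma 6.1 and Jensen's inequality, the last term is at most $-(S(1-a)-S(a))^2/(N(1-2a))$. Let $a\to0$.

**(III$_N$) ⇒ (I$_N$) for $N<\infty$.** We use different diffusion speeds to detect the dimension, as in [Ku15]. Apply (S5) on the product of $X$ with the interval between $1$ and $\alpha$, and integrate against an optimal coupling. This gives
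$$W_s^2(\hat P_{t,s}\mu,\hat P^\alpha_{t,s}\nu)\le\big(1+C|\alpha-1|(t-s)\big)\big[W_t^2(\mu,\nu)+2N(t-s)(\sqrt\alpha-1)^2\big].$$
Insert this in (6.2) and let $a\to0$:
$$b_t(\eta^0,\eta^1)\le\alpha S'(1-)-S'(0+)+N(\sqrt\alpha-1)^2+C|\alpha-1|W_t^2(\eta^0,\eta^1).\tag{6.3}$$

We may assume that $S'(0+)$ and $S'(1-)$ are finite, since otherwise (I$_N$) is trivial. Then $S'$ has bounded variation. The triangle inequality gives $b_t(\eta^0,\eta^1)\le k\sum_{i=1}^kb_t(\eta^{(i-1)/k},\eta^{i/k})$. Fix $c\in\mathbb R$ and apply (6.3) to each piece with $\alpha=1+c/k$. Since $S'(a-)\le S'(a+)$,
$$b_t(\eta^0,\eta^1)\le S'(1-)-S'(0+)+\frac ck\sum_{i=1}^kS'\big(\tfrac ik-\big)+\frac{Nc^2}4+O(1/k).$$
Let $k\to\infty$ and choose $c=-2(S(1)-S(0))/N$. This gives (I$_N$).

**The case $N=\infty$.** By (S5), (III$_\infty$) implies (II$_\infty$). By Jensen's inequality, (V) implies the gradient estimate with every exponent $q>1$. So it implies (III$_\infty$) and, by (S5), also (VI), where $p=1$ and $p=\infty$ are obtained as limits. Finally, (VI) contains (II$_\infty$).

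It remains to prove (I$_N$) ⇒ (IV$_N$), (IV$_N$) ⇒ (III$_N$) for $N<\infty$, and (IV$_\infty$) ⇒ (V).

## 7. From convexity to the Bochner inequality

We first relate the time derivatives of $W_t$ and $\Gamma_t$.

**Lemma 7.1.** *Let $t\in I_0$, $\mu,\nu\in\mathcal D$ and $V=W_t(\mu,\nu)$. There is $\bar\mu\in\mathcal D$ with $F(\bar\mu)\le C(F(\mu)+F(\nu))$ and $W_t(\bar\mu,\mu)\le V$ such that, for every $w\in\mathrm{Lip}_b$,*
$$\delta:=V^2-2\int w\,d(\nu-\mu)+\int\Gamma_t(w)\,d\bar\mu\ge0,$$
$$-2b_t(\mu,\nu)\le-\int\dot\Gamma_t(w)\,d\bar\mu+2L\sqrt\delta\,(2V+\sqrt\delta).$$

*Proof.* For $s<t$, let $(\eta_s^a)$ be a $W_s$-geodesic from $\mu$ to $\nu$, of length $V_s$. Put $\bar\mu_s=\int_0^1\eta^a_s\,da$. By (S1) and (C), $F(\bar\mu_s)\le C(F(\mu)+F(\nu))$. So along some sequence $s\uparrow t$, the measures $\bar\mu_s$ converge weakly to a measure $\bar\mu$ with the stated bounds. We work along this sequence.

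For $\varphi\in\mathrm{Lip}_b([0,1]\times X)$ put
$$\|\varphi\|_s^2=\iint\Gamma_s(\varphi^a)\,d\eta_s^a\,da,\qquad\ell_s(\varphi)=\int\varphi^1d\nu-\int\varphi^0d\mu-\iint\partial_a\varphi^a\,d\eta^a_s\,da .$$
By (S4), $\ell_s$ is represented by an element $v_s$ of the associated Hilbert space, with $\|v_s\|_s\le V_s$. Therefore
$$\|\varphi-v_s\|_s^2\le V_s^2-2\ell_s(\varphi)+\|\varphi\|_s^2.\tag{7.1}$$
For $\varphi^a\equiv w$, the right side tends to $\delta$ by (U). In particular $\delta\ge0$.

By (S5), choose a quadratic Hopf–Lax solution $\varphi_s$ for the metric $d_t$ such that $2(\int\varphi_s^1d\nu-\int\varphi_s^0d\mu)\ge V^2-(t-s)^2$. Since $\partial_a\varphi_s^a\le-\frac12\Gamma_t(\varphi_s^a)$, (7.1) gives
$$\|\varphi_s-v_s\|_s^2\le V_s^2-V^2+(t-s)^2+\iint(\Gamma_s-\Gamma_t)(\varphi_s^a)\,d\eta_s^a\,da.\tag{7.2}$$
The last term is at most $C(t-s)(V_s^2+\|\varphi_s-v_s\|_s^2)$, so $\|\varphi_s-v_s\|_s\to0$. It follows that
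$$\limsup\|\varphi_s-w\|_s\le\sqrt\delta,\qquad\limsup\|\varphi_s+w\|_s\le2V+\sqrt\delta .$$
The right side of (7.2) is nonnegative. Together with (4.1), this gives
$$\frac{V^2-V_s^2}{t-s}\le(t-s)+\int\frac{\Gamma_s(w)-\Gamma_t(w)}{t-s}\,d\bar\mu_s+(2L+o(1))\|\varphi_s-w\|_s\|\varphi_s+w\|_s .$$
Pass to the limit using (U). ∎

**(I$_N$) ⇒ (IV$_N$).** Fix $t\in I_0$ at which (I$_N$) holds. We work with the *static* heat flow of this slice and omit the index $t$. As in [BGGK], we linearize a contraction estimate.

Let $u\in\mathrm{Test}$, and let $\mu=\rho m_t$ be a probability measure with $\rho$ Lipschitz and of bounded support. Take $\nu^\varepsilon$ from (S7), along a sequence $\varepsilon\downarrow0$. Let $c\ge0$ and $\theta=c\varepsilon$. If $N=\infty$, take $c=0$ and read $Nc^2$ and $N\theta^2$ as $0$. For $q\in[0,1]$ put
$$\mu_q=H_q\mu,\qquad\nu_q=H_{(1+\theta)q}\nu^\varepsilon,\qquad z(q)=W_t^2(\mu_q,\nu_q).$$
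The function $F$ is uniformly bounded on these measures.

Let $S(a)$ be the entropy along a geodesic from $\mu_q$ to $\nu_q$. By (6.1) and (S1), letting $a\to0$, we have $\frac12z'(q)\le S'(0+)-(1+\theta)S'(1-)$ for a.e. $q$. Write $x=S(1)-S(0)$. Semiconvexity gives $S'(1-)\ge x-\kappa z/2$, and we always have $x^2/N+\theta x\ge-N\theta^2/4$. Hence (I$_N$) gives
$$z'(q)\le-2b_t(\mu_q,\nu_q)+\tfrac12N\theta^2+\kappa\theta z(q).\tag{7.3}$$

Put $E=\int\Gamma(u)\,d\mu$. Since $|b_t(\mu_q,\nu_q)|\le Lz(q)$, (7.3) and (S7) show that $z/\varepsilon^2$ and $z'/\varepsilon^2$ are uniformly bounded above, and that
$$\limsup_{\varepsilon\to0}z(q)/\varepsilon^2\le Z(q):=e^{2Lq}(E+Nc^2q/2).$$
Also by (S7),
$$\frac1\varepsilon\int u\,d(\nu_q-\mu_q)\to A(q):=\int\Gamma(u,H_qu)\,d\mu+cq\int H_q\Delta u\,d\mu .$$
Put $G(q)=\int\Gamma(u)\,d\mu_q$ and $R=Z-2A+G$. Then $R(q)\to0$ as $q\to0$.

Apply Lemma 7.1 to $\mu_q,\nu_q$ and $w=\varepsilon u$. As $\varepsilon\to0$, the measures $\bar\mu$ tend to $\mu_q$ with bounded entropy. By (U), $\limsup\delta/\varepsilon^2\le R(q)$. The inequality $\delta\ge0$ gives $\liminf z(q)/\varepsilon^2\ge2A(q)-G(q)$. Integrate (7.3), divide by $\varepsilon^2$, and use Fatou's lemma:
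$$2A(h)-G(h)-E\le\int_0^h\Big[-\int\dot\Gamma(u)\,d\mu_q+\tfrac12Nc^2+C\sqrt{R(q)}\Big]dq .$$

Both sides vanish at $h=0$. Moreover,
$$A'(0)=\int[\Gamma(u,\Delta u)+c\Delta u]\,d\mu,\qquad G'(0)=-\int\Gamma(\Gamma(u),\rho)\,dm_t .$$
Dividing by $h$ and letting $h\to0$ gives
$$\mathbf\Gamma_2(u)(\rho)\ge\int\big[\tfrac12\dot\Gamma(u)+c\Delta u-\tfrac14Nc^2\big]\rho\,dm_t .$$
Since $\rho$ is arbitrary, this is an inequality between measures. For $N<\infty$, replacing $u$ by $-u$ extends it to negative $c$. Optimizing pointwise over rational $c$ gives (IV$_N$). ∎

## 8. From the Bochner inequality to gradient estimates

Assume (IV$_N$). We treat two cases together.

- If $N<\infty$, let $\Phi(z)=z$ and $\alpha\in[\frac12,2]$.
- If $N=\infty$, let $\Phi(z)=\sqrt{z+\epsilon}-\sqrt\epsilon$ and $\alpha=1$, and omit all terms containing $1/N$.

**Step 1: one slice.** Fix a time at which (IV$_N$) holds, and omit it from the notation. We claim that for $v\in\mathrm{Lip}_b$, almost everywhere,
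$$\Phi(\Gamma(H_hv))+\frac{2h}N(\partial_hH_hv)^2\le H_h\Phi(\Gamma(v))-\int_0^hH_{h-q}\big[\Phi'(\Gamma(H_qv))\,\dot\Gamma(H_qv)\big]dq.\tag{8.1}$$

First we apply Bakry's self-improvement argument, in the form of [Sa], to $\mathcal R=\gamma_2-\frac12\dot\Gamma\ge0$. For $v,g\in\mathrm{Test}$ and rational $\beta,a,b$, apply $\mathcal R\ge0$ to $\beta v+(v-a)(g-b)-ab$, and expand by the chain rules. At a.e. $x$, the resulting polynomial inequality extends to all real parameters. Choosing $a=v(x)$ and $b=g(x)$ gives
$$0\le\beta^2\mathcal R(v)+2\beta\,\Gamma(\Gamma(v),g)+2\Gamma(v)\Gamma(g)+2\Gamma(v,g)^2 .$$
Hence $\Gamma(\Gamma(v),g)^2\le4\mathcal R(v)\Gamma(v)\Gamma(g)$. By density we may take $g=\Gamma(v)$, which gives
$$\Gamma(\Gamma(v))\le4\mathcal R(v)\Gamma(v).\tag{8.2}$$

Let $v\in\mathrm{Test}$, and let $\rho\ge0$ be Lipschitz with bounded support. Put $v_q=H_qv$ and $\rho_q=H_{h-q}\rho$. With $\mathfrak n$ the measure of the slice,
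$$\frac d{dq}\int\Phi(\Gamma(v_q))\rho_q\,d\mathfrak n=-2\mathbf\Gamma_2(v_q)\big(\Phi'(\Gamma(v_q))\rho_q\big)-\int\Phi''(\Gamma(v_q))\,\Gamma(\Gamma(v_q))\,\rho_q\,d\mathfrak n .$$
If $N<\infty$, use (IV$_N$) and $H_{h-q}((\Delta v_q)^2)\ge(\Delta H_hv)^2$. If $N=\infty$, use (8.2) and $-\Phi''(z)=\Phi'(z)/(2(z+\epsilon))$. In both cases, integration in $q$ gives (8.1) for test functions.

Suppose $N<\infty$. Then (8.1) and (S2) give $\|\Delta H_hg\|_\infty\le C\|g\|_\infty/h$ for $g\in L^2\cap L^\infty$. By iteration, $\|\partial_h^jH_hg\|_\infty\le C_jh^{-j}\|g\|_\infty$. These bounds persist under bounded pointwise limits of $g$, and they force pointwise convergence of the derivatives. In particular, $h\mapsto H_h$ is smooth for $h>0$ in the operator norm on bounded Borel functions.

Finally, in either case, approximate $v\in\mathrm{Lip}_b$ by test functions $v_j=H_{\epsilon_j}(\chi_jv)$, where the $\chi_j$ are cutoffs. We can arrange that the $v_j$ are uniformly bounded and equi-Lipschitz, converge pointwise to $v$, and satisfy $\Gamma(v_j-v)\to0$ in $m$-measure. By (S2), all terms of (8.1) pass to the limit.

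**Step 2: summation over the grid.** Choose grids satisfying (4.3) such that (IV$_N$) holds at all grid points. Fix $s<t$, $u\in\mathrm{Lip}_b$ and $\sigma\in\mathcal D$. Write
$$u^n_r=P^{\alpha,n}_{r,s}u,\qquad\mu_r^n=\hat P^{\alpha,n}_{t,r}\sigma,\qquad U_n(\alpha,\cdot)=u^n_t,$$
and let $u_r,\mu_r,U$ be their limits. If $N<\infty$, then
$$\partial_\alpha U_n=\sum_i(r_{i+1}-r_i)P^{\alpha,n}_{t,r_{i+1}}g_i,\qquad g_i=\partial_hH^{\tau_i}_hu^n_{r_i}\big|_{h=\alpha(r_{i+1}-r_i)} .$$
By Jensen's inequality, $(\partial_\alpha U_n)^2\le(t-s)\sum_i(r_{i+1}-r_i)P^{\alpha,n}_{t,r_{i+1}}(g_i^2)$.

Apply (8.1) on each step, integrate against $\mu^n_{r_{i+1}}$, and sum:
$$\int\Big[\Phi(\Gamma_{\tau_{k-1}}(U_n))+\frac{2\alpha(\partial_\alpha U_n)^2}{N(t-s)}\Big]d\sigma\le\int\Phi(\Gamma_{\tau_0}(u))\,d\mu^n_s-\alpha J_n+J_n'.\tag{8.3}$$
Here
$$J_n=\int_s^t\!\!\int\Phi'(\Gamma_{\tau_n(r)}(u^n_r))\,\dot\Gamma_{\tau_n(r)}(u^n_r)\,d\mu^n_r\,dr,$$
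$$J_n'=\sum_{i=1}^{k-1}\int\big[\Phi(\Gamma_{r_i}(u^n_{r_i}))-\Phi(\Gamma_{r_i-h_n}(u^n_{r_i}))\big]d\mu^n_{r_i}.$$

We claim that both converge to
$$J=\int_s^t\!\!\int\Phi'(\Gamma_r(u_r))\,\dot\Gamma_r(u_r)\,d\mu_r\,dr .$$
The integrand of $J_n$ is bounded, and it converges in measure by Lemma 5.1, (4.1) and (4.3). The measures $\mu^n_r\,dr$ converge weakly and have bounded entropy by (5.2). So (U) gives $J_n\to J$.

Up to an error $O(h_n)$, the sum $J_n'$ equals
$$\int_{r_1}^t\!\!\int\frac{\Phi(\Gamma_\tau(u^n_\tau))-\Phi(\Gamma_{\tau-h_n}(u^n_\tau))}{h_n}\,d\mu^n_\tau\,dr,\qquad\tau=\tau_n(r).$$
This integrand is also bounded. By Lemmas 4.2 and 5.1 and (4.1), it has the same limit in measure. The measure $\mu^n_\tau$ is obtained from $\mu^n_r$ by the static flow $H^\tau$, which decreases $S_\tau$. So (C) and (5.2) give $F(\mu^n_\tau)\le CF(\mu^n_r)$. Hence (U) applies again, and $J_n'\to J$.

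The total error in (8.3) therefore tends to $(1-\alpha)J$, which vanishes for $\alpha=1$. If $N<\infty$, then (5.4) gives $|J|\le C(t-s)\int|Du|_s^2\,d\mu_s$. Since $|Du|_s$ is bounded and upper semicontinuous, we conclude that
$$\limsup_n\int\Big[\Phi(\Gamma_t(U_n))+\frac{2\alpha(\partial_\alpha U_n)^2}{N(t-s)}\Big]d\sigma\le\int\mathcal G(\alpha,\cdot)\,d\sigma,\tag{8.4}$$
where $\mathcal G(\alpha,\cdot)=(1+C|\alpha-1|(t-s))\,P^\alpha_{t,s}\Phi(|Du|_s^2)$.

**Step 3: pointwise estimates.** Let $N<\infty$. The right side of (8.3) is bounded by $C\,\mathrm{Lip}(u)^2$, uniformly in $\sigma$, $\alpha$ and $n$. So the $U_n$ are equi-Lipschitz in $(\alpha,x)$. As $u$ is arbitrary, $(\alpha,x)\mapsto\hat P^\alpha_{t,s}\delta_x$ is weakly continuous, and hence $\mathcal G$ is upper semicontinuous.

Take $(\alpha_0,x_0)$ and $(\alpha_1,x_1)$ near a given point $(\alpha,x)$. Let $\sigma^0,\sigma^1$ be the normalized restrictions of $m_t$ to small balls about $x_0,x_1$. Join them by a $W_t$-geodesic $(\sigma^a)$. It lies in $\mathcal D$ and is supported near $x$. Let $\sqrt{\alpha_a}$ be affine in $a$.

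Apply (S4) to $\varphi^a=U_n(\alpha_a,\cdot)$, and then use Cauchy–Schwarz, Fatou's lemma and (8.4). This gives
$$\begin{aligned}&\Big|\int U(\alpha_1,\cdot)\,d\sigma^1-\int U(\alpha_0,\cdot)\,d\sigma^0\Big|^2\\&\qquad\le\big[W_t^2(\sigma^0,\sigma^1)+2N(t-s)(\sqrt{\alpha_1}-\sqrt{\alpha_0})^2\big]\iint\mathcal G(\alpha_a,\cdot)\,d\sigma^a\,da .\end{aligned}$$
Shrink the balls, and then let both points tend to $(\alpha,x)$. We obtain $|DU|^2\le\mathcal G$, which is (III$_N$).

Let $N=\infty$. Since $\sqrt z-\sqrt\epsilon\le\Phi(z)\le\sqrt z$, letting $\epsilon\to0$ in (8.4) gives
$$\limsup_n\int\Gamma_t(U_n)^{1/2}d\sigma\le\int P_{t,s}|Du|_s\,d\sigma\qquad(\sigma\in\mathcal D).$$
Every weak\* limit of $\Gamma_t(U_n)^{1/2}$ in $L^\infty(m)$ is a weak upper gradient of $U$. So $\Gamma_t(U)^{1/2}\le P_{t,s}|Du|_s$ a.e. The right side is upper semicontinuous, and the same geodesic argument with $\alpha_a\equiv1$ gives (V). This completes the proof of Theorem C. ∎
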